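\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Tr}{Tr}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Lines on cubic hypersurfaces by counting points]{Lines on cubic hypersurfaces over finite fields by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debarre, Laface, and Roulleau that an $n$-dimensional smooth cubic hypersurface over $\F_q$ has an $\F_q$-line when
\begin{itemize}
\item $n=3$ and $q\ge 11$;
\item $n=4$ and $q\ne3$;
\item $n\ge 5$.
\end{itemize}
The proof only counts points of the cubic over $\F_q$ and $\F_{q^2}$. It uses neither the geometry of the variety of lines nor any $p$-adic cohomology. In characteristic $2$, an elementary argument shows that every cubic fourfold, however singular, has an odd number of $\F_q$-lines.
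\end{abstract}

\maketitle

\section{Introduction}

By the Chevalley--Warning theorem, a cubic hypersurface $X\subset\P^{n+1}$ over a finite field $\F_q$ has a rational point as soon as $n\ge2$. The same question for the variety $F(X)$ of lines on $X$ was taken up by Debarre, Laface, and Roulleau in \cite{dlr}. Their main result is that a smooth $X$ has an $\F_q$-line if $n=3$ and $q\ge11$, if $n=4$ and $q\ne3$, or if $n\ge5$. They also exhibit smooth cubics without $\F_q$-lines, for $n=2$ and infinitely many $q$, and for $n=3$ and $q\le5$.

We reprove this result (Theorems \ref{th3}, \ref{th4}, \ref{theven}, and \ref{th5}) from two general facts about points on hypersurfaces: Deligne's estimate and Ax's congruence. As in \cite{dlr}, the starting point is the Galkin--Shinder formula, which is a short double count (Section \ref{segs}). After completing a square, it says that twice the number of $\F_q$-lines on a smooth $X$ is $A^2+B$, where $A$ depends only on $\Card(X(\F_q))$ and $B$ only on $\Card(X(\F_{q^2}))$. So there is a line if $B$ is positive, and also if a congruence prevents $-B$ from being a square. Every case but $(n,q)=(3,11)$ is of one of these two kinds.

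For $n\ge5$, it is shown in \cite{dlr} that the number of lines is $1$ modulo $q$. The proof applies theorems of Esnault and Fakhruddin--Rajan, using the fact that $F(X)$ is a Fano variety when $X$ is smooth. Here the congruence follows in a few lines from Ax's theorem (Section \ref{se5}).

For threefolds, our argument is essentially that of \cite{dlr}, without the computation of the zeta function of $F(X)$ (Section \ref{se3}).

For fourfolds and $q\ge5$, the proof in \cite{dlr} computes the zeta function of $F(X)$ and then minimizes a function of eleven variables. We only need the inequality $B>0$, which is immediate from Deligne's estimate (Section \ref{selarge}). For $q=2$, that paper combines the Altman--Kleiman computation of the coherent cohomology of $F(X)$ with Katz's trace formula. For $q=4$, it relies on an argument of Kedlaya, which uses Mazur's theorem on crystalline cohomology to show that a smooth cubic fourfold has an odd number of $\F_q$-lines whenever $q$ is even (\cite[Proposition 5.5]{dlr}). We obtain this parity from an involution and some linear algebra, with no assumption on the singularities (Section \ref{seeven}). Over $\F_2$, it had been checked for all cubic fourfolds in the computer census \cite{akpw}.

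We do not settle the cases left open in \cite{dlr}, namely $n=3$ with $q\in\{7,8,9\}$ (see \cite{fgims} for experiments) and $n=4$ with $q=3$.

\section{Definitions and tools}

Throughout, $X\subset\P^{n+1}_{\F_q}$ is the hypersurface defined by a nonzero cubic form $f$, with $n\ge3$. It may be singular unless we say otherwise. We set $N_r:=\Card(X(\F_{q^r}))$ and we write $L(X)$ for the number of $\F_q$-lines contained in $X$.

\subsection{The Weil conjectures}

If $X$ is smooth, Deligne's theorem (\cite[Th\'eor\`emes (1.6) and (8.1)]{del}) gives, for all $r\ge1$,
\begin{equation}\label{weil}
N_r=1+q^r+\dots+q^{nr}+(-1)^n\sum_{j=1}^{b}\alpha_j^r,\qquad |\alpha_j|=q^{n/2}.
\end{equation}
The $\alpha_j$ are the eigenvalues of Frobenius on the primitive middle cohomology of $X$, whose dimension $b$ is $10$ for $n=3$ and $22$ for $n=4$. For $n=3$, the cup product is a symplectic form on that space and Frobenius multiplies it by $q^3$. The $\alpha_j$ then fall into five pairs $(\alpha,q^3/\alpha)=(\alpha,\bar\alpha)$.

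\subsection{The Ax congruence}\label{seax}

Ax's theorem \cite{ax} says that the number of zeros of a polynomial of degree $d\ge1$ in $k$ variables over a field with $Q$ elements is divisible by $Q^{\lceil k/d\rceil-1}$.

If $f$ has $\nu$ zeros in $\F_{q^r}^{n+2}$, then $1-\nu=(1-q^r)N_r$. We can therefore pass from affine to projective counts by the congruence
\begin{equation}\label{cone}
N_r\equiv(1-\nu)(1+q^r)\pmod{q^{2r}}.
\end{equation}

\subsection{The Galkin--Shinder formula}\label{segs}

Set
$$
A:=\frac{N_1-(1+q^n)}{q},\qquad B:=\frac{N_2-(1+q^n)^2}{q^2},
$$
and let $s$ be the number of singular $\F_q$-points of $X$. The next statement is a rearrangement of \cite[Corollary 5.2]{gash}, and the proof is the numerical form of the argument given in that paper.

\begin{prop}[Galkin--Shinder]
We have
\begin{equation}\label{gs}
2L(X)=A^2+B+2q^{n-2}s.
\end{equation}
\end{prop}

\begin{proof}
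Put $\pi_k:=1+q+\dots+q^k$. For an $\F_q$-line $\ell\subset\P^{n+1}$, let $d_i(\ell)$ be the number of $\F_q$-subschemes of length $i$ of $\ell\cap X$. This is the number of nonzero binary forms of degree $i$ over $\F_q$, up to scalars, that divide $f\vert_\ell$. If $f\vert_\ell\ne0$, passing to the complementary factor gives $d_2(\ell)=d_1(\ell)$. If $f\vert_\ell=0$, then $d_2(\ell)-d_1(\ell)=\pi_2-\pi_1=q^2$. Hence
$$q^2L(X)=\sum_\ell d_2(\ell)-\sum_\ell d_1(\ell).$$

Each point lies on $\pi_n$ lines, so $\sum_\ell d_1(\ell)=\pi_nN_1$. A subscheme of length $2$ of $X$ lies on exactly one line. It consists of two rational points, of two conjugate points, or of a rational point with a rational tangent direction. Thus
$$
\sum_\ell d_2(\ell)=\frac{N_1^2-N_1}{2}+\frac{N_2-N_1}{2}+\pi_{n-1}N_1+q^ns.
$$
We get $2q^2L(X)=N_1^2-2(1+q^n)N_1+N_2+2q^ns$, which is \eqref{gs}.
\end{proof}

\section{Cubic threefolds}\label{se3}

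\begin{theo}\label{th3}
For a smooth cubic threefold $X$ over $\F_q$, we have
$$
2L(X)\ge q^2-12q+1+\min_{k\in\{1,3,5\}}\bigl(q+1-2k\sqrt q\bigr)^2.
$$
In particular, $L(X)>0$ when $q\ge11$.
\end{theo}

The three values of $k$ give the three lower bounds of \cite[Theorem 4.5]{dlr}.

\begin{proof}
Write the five pairs of eigenvalues as $q^{3/2}e^{\pm i\theta_j}$ and set $c_j:=\cos\theta_j$. By \eqref{weil},
$$
A=q+1-2\sqrt q\,\sum_{j=1}^5c_j,\qquad B=q^2-12q+1+4q\sum_{j=1}^5(1-c_j^2).
$$
The terms in $c_j^2$ cancel in $2L(X)=A^2+B$. As observed in \cite{dlr}, this expression is therefore affine in each $c_j$, and its minimum on $[-1,1]^5$ is attained at a vertex. At a vertex, $B=q^2-12q+1$ and $\sum c_j\in\{\pm1,\pm3,\pm5\}$. The negative values give a larger $A^2$, and the inequality follows.

For $q>11$, the number $q^2-12q+1$ is already positive. For $q=11$, it equals $-10$, while the minimum exceeds $25$ because $2\sqrt{11}<7$ and $6\sqrt{11}>17$.
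\end{proof}

\section{Cubic fourfolds}

\subsection{Existence of lines when $q\ge5$}\label{selarge}

\begin{theo}\label{th4}
For a smooth cubic fourfold $X$ over $\F_q$, we have
$$2L(X)\ge q^4-23q^2+1.$$
In particular, $L(X)>0$ when $q\ge5$.
\end{theo}

\begin{proof}
By \eqref{weil}, we have $N_2\ge1+q^2+q^4+q^6+q^8-22q^4$. Hence $2L(X)\ge B\ge q^4-23q^2+1$.
\end{proof}

\begin{rema}\upshape
Keeping the term $A^2$ recovers the numerical bounds of \cite[Theorem 5.2]{dlr}. Write $\sum\alpha_j=qa$, so that $a\in[-22q,22q]$. The Cauchy--Schwarz inequality gives $\sum\alpha_j^2=2\sum(\operatorname{Re}\alpha_j)^2-22q^4\ge q^2a^2/11-22q^4$, hence
$$
2L(X)\ge(q^2+q+1+a)^2+\frac{a^2}{11}+q^4-23q^2+1.
$$
Minimizing in $a$, we find $L(X)\ge\frac1{24}(q^2+q+1)^2+\frac12(q^4-23q^2+1)$ for all $q$, and $L(X)\ge q^4-21q^3+232q^2-21q+1$ for $q\ge23$. These are slightly better than the bounds stated there.
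\end{rema}

\subsection{Existence of lines when $q$ is even}\label{seeven}

Let $q=2^m$, and set $Q:=q^2$ and $K:=\F_Q$. Note that $4$ divides $Q$. For a cubic form $f\in\F_q[x_1,\dots,x_6]$, possibly zero, let $\nu(f)$ be its number of zeros in $K^6$. To determine $B$ modulo $4$, we need $\nu(f)$ modulo $4Q$.

Let $f^\flat$ be the form obtained from $f$ by deleting all monomials $x_i^2x_j$, including the cubes. We first show that these monomials play no role. Rewriting a polynomial over the prime field, and expanding a character sum as in \eqref{cover} below, are techniques of Moreno and Moreno (\cite{mm2}, \cite{mm1}). To these we add a Galois involution, which gains one more power of $2$.

\begin{lemm}\label{flat}
We have $\nu(f)\equiv\nu(f^\flat)\pmod{4Q}$.
\end{lemm}

\begin{proof}
Let $\sigma$ be the involution $x\mapsto x^q$ of $K$. A normal basis of $K$ over $\F_2$, used in each of the six coordinates, gives an $\F_2$-basis $(b_i)_{i\in I}$ of $K^6$, with $|I|=12m$, which $\sigma$ permutes without fixed points. We write $\sigma(b_i)=b_{\sigma(i)}$ and let $(z_i)_{i\in I}$ be the corresponding coordinates.

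For $t\in K$, the function $g_t(x):=\Tr_{K/\F_2}(tf(x))$ on $K^6$ can be written uniquely as
$$
g_t=\sum_{J\in E_t}z_J,\qquad z_J:=\prod_{i\in J}z_i,
$$
where $E_t$ is a set of subsets of $I$. Since multiplication in $K$ is $\F_2$-bilinear, these subsets have at most three elements. Since squaring is $\F_2$-linear, a monomial $x_i^2x_j$ of $f$ only contributes terms of degree at most $2$. So $f$ and $f^\flat$ give the same triples in $E_t$.

The sum $\sum_{t\in K}(-1)^{g_t(x)}$ is $Q$ if $f(x)=0$, and $0$ otherwise. Viewing the $z_i$ as integers in $\{0,1\}$, we obtain
\begin{equation}\label{cover}
Q\,\nu(f)=\sum_{t\in K}\ \sum_{z\in\{0,1\}^I}\ \prod_{J\in E_t}(1-2z_J)=\sum_{t\in K}\ \sum_{M\subset E_t}(-1)^{|M|}\,2^{|M|+u(M)},
\end{equation}
where $u(M)$ is the number of elements of $I$ that belong to no member of $M$. Set $w(M):=|M|+u(M)$. Since $3|M|+u(M)\ge12m$, we have $w(M)\ge4m$, with equality exactly when $M$ is a partition of $I$ into triples.

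We claim that the number of pairs $(t,M)$ with $w(M)=4m+1$ is even. Because $f$ has coefficients in $\F_q$, we have $g_{\sigma(t)}\circ\sigma=g_t$. Hence $(t,M)\mapsto(\sigma(t),\sigma(M))$ is an involution of the set of pairs in \eqref{cover}, and it preserves $w$. It suffices to show that $w(M)$ is even for every fixed pair $(t,M)$.

For such a pair, $u(M)$ is even because $\sigma$ has no fixed points in $I$. Moreover $t\in\F_q$, so $g_t$ is $\sigma$-invariant, and it vanishes on $\F_q^6$ because $\Tr_{K/\F_2}$ vanishes on $\F_q$. A $\sigma$-stable subset of $I$ with at most three elements is either empty or of the form $\{i,\sigma(i)\}$. The corresponding coefficients of $g_t$ are
$$
g_t(0)=0\qquad\text{and}\qquad g_t\bigl(b_i+\sigma(b_i)\bigr)+g_t(b_i)+g_t\bigl(\sigma(b_i)\bigr)+g_t(0)=0.
$$
Thus $\sigma$ fixes no member of $M$, and $|M|$ is even too. This proves the claim.

Now reduce \eqref{cover} modulo $2^{4m+2}=4Q^2$. By the claim, only the terms with $w(M)=4m$ survive. They involve triples only, so they are the same for $f$ and $f^\flat$.
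\end{proof}

\begin{prop}\label{mod4}
We have $\nu(f)\equiv-\eps Q\pmod{4Q}$ for some $\eps\in\{0,1\}$.
\end{prop}

\begin{proof}
We first choose coordinates. For $y,y',y''\in\F_q^6$, let $\tau(y,y',y'')$ be the coefficient of $abc$ in $f(ay+by'+cy'')$. The form $\tau$ is trilinear and symmetric, and it is alternating because $(a+b)^2=a^2+b^2$. In any basis $(v_i)$ of $\F_q^6$, and for distinct $i,j,k$, the coefficient of $x_ix_jx_k$ in $f$ is $\tau(v_i,v_j,v_k)$.

Take any $v_1\ne0$. The kernel of the alternating form $\tau(v_1,\cdot,\cdot)$ has even dimension and contains $v_1$, so it contains some $v_2\notin\langle v_1\rangle$. Take any $v_3\notin\langle v_1,v_2\rangle$. The equations $\tau(v_1,v_3,\cdot)=\tau(v_2,v_3,\cdot)=0$ define a subspace of dimension at least $4$, so they have a solution $v_4\notin\langle v_1,v_2,v_3\rangle$. Complete these vectors to a basis. In this basis, $f$ involves none of the monomials $x_1x_3x_4$, $x_2x_3x_4$, and $x_1x_2x_j$ with $j\ge3$. Therefore
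$$
f^\flat=x_1P_1+x_2P_2+C(x_3,\dots,x_6),\qquad P_i=x_3\,l_i+x_4\,l'_i+\gamma_i\,x_5x_6,
$$
where $\gamma_i\in\F_q$ and $l_i,l'_i\in\F_q[x_5,x_6]$ are linear forms.

We now count the zeros of $f^\flat$. Let $\mu$ be the number of common zeros of $P_1$ and $P_2$ in $K^4$. For fixed $(x_3,\dots,x_6)$, the equation $f^\flat=0$ has $Q$ solutions $(x_1,x_2)$, unless $P_1=P_2=0$, in which case it has $0$ or $Q^2$. Hence
$$\nu(f^\flat)\equiv Q(Q^4-\mu)\equiv-\mu Q\pmod{Q^2}.$$

For fixed $(x_5,x_6)$, the system $P_1=P_2=0$ is affine-linear in $(x_3,x_4)$, with determinant $D:=l_1l'_2-l_2l'_1$. It has one solution if $D(x_5,x_6)\ne0$, and $0$, $Q$, or $Q^2$ solutions otherwise. So $\mu$ is congruent modulo $Q$ to the number of points of $K^2$ where $D$ does not vanish. Being a binary quadratic form over $\F_q$, the form $D$ is either zero or a product of two linear forms over $K$. That number is therefore $0$, $Q(Q-1)$, or $(Q-1)^2$. Thus $\mu\equiv0$ or $1\pmod4$, and we conclude by Lemma \ref{flat}.
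\end{proof}

\begin{theo}\label{theven}
If $q$ is even, $L(X)$ is odd for every cubic fourfold $X$ over $\F_q$. In particular, $L(X)>0$.
\end{theo}

\begin{proof}
By \eqref{cone} and Proposition \ref{mod4}, we have $N_2\equiv1+(1+\eps)Q\pmod{4Q}$. So $B=\bigl(N_2-(1+Q^2)^2\bigr)/Q$ is an integer congruent to $1$ or $2$ modulo $4$. By \eqref{gs}, the rational number $A$ has integral square, so it is an integer and $A^2\equiv0$ or $1\pmod4$. It follows that $2L(X)\equiv A^2+B\not\equiv0\pmod4$.
\end{proof}

Together, Theorems \ref{th4} and \ref{theven} cover all smooth cubic fourfolds with $q\ne3$.

\section{Cubics of dimension at least 5}\label{se5}

The following statement is \cite[Theorem 6.2]{dlr}.

\begin{theo}\label{th5}
For every cubic hypersurface $X$ of dimension $n\ge5$ over $\F_q$, we have $L(X)\equiv1\pmod q$. In particular, $L(X)>0$.
\end{theo}

\begin{proof}
The form $f$ has at least seven variables. By Ax's theorem (Section \ref{seax}), its number of zeros over $\F_{q^r}$ is divisible by $q^{2r}$, so \eqref{cone} gives $N_r\equiv1+q^r\pmod{q^{2r}}$. Hence $A$ and $B$ are integers with $A\equiv1\pmod q$ and $B\equiv1\pmod{q^2}$. By \eqref{gs}, we get $2L(X)\equiv2$ modulo $\gcd(2q,q^2)$. This modulus is $q$ when $q$ is odd and $2q$ when $q$ is even. In both cases, $L(X)\equiv1\pmod q$.
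\end{proof}

\begin{thebibliography}{FGIMS}

\bibitem[AKPW]{akpw} A.~Auel, A.~Kulkarni, J.~Petok, and J.~Weinbaum, A census of cubic fourfolds over $\F_2$, arXiv:2306.09908.

\bibitem[Ax]{ax} J.~Ax, Zeroes of polynomials over finite fields, {\it Amer. J. Math.} {\bf 86} (1964), 255--261.

\bibitem[DLR]{dlr} O.~Debarre, A.~Laface, and X.~Roulleau, Lines on cubic hypersurfaces over finite fields, in {\it Geometry over nonclosed fields}, Simons Symp., Springer, 2017, 19--51. We refer to the revised version of arXiv:1510.05803, which includes the case $n=q=4$.

\bibitem[D]{del} P.~Deligne, La conjecture de Weil.~I, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 43} (1974), 273--307.

\bibitem[FGIMS]{fgims} M.~I.~de Frutos-Fern\'andez, S.~Garai, K.~Isham, T.~Murayama, and G.~Smith, Rational linear subspaces of hypersurfaces over finite fields, arXiv:2111.10976.

\bibitem[GS]{gash} S.~Galkin and E.~Shinder, The Fano variety of lines and rationality problem for a cubic hypersurface, arXiv:1405.5154.

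\bibitem[MM1]{mm1} O.~Moreno and C.~J.~Moreno, The MacWilliams--Sloane conjecture on the tightness of the Carlitz--Uchiyama bound and the weights of duals of BCH codes, {\it IEEE Trans. Inform. Theory} {\bf 40} (1994), 1894--1907.

\bibitem[MM2]{mm2} O.~Moreno and C.~J.~Moreno, Improvements of the Chevalley--Warning and the Ax--Katz theorems, {\it Amer. J. Math.} {\bf 117} (1995), 241--244.

\end{thebibliography}

\end{document}
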